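\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Elliptic arrangements and ball quotients]
{Chern numbers of an elliptic arrangement and ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two sharp inequalities for the Chern numbers of a weighted elliptic arrangement. We deduce that the Miyaoka--Yau equality is attained in dimensions $2,\dots,6$ and in no higher dimension, and that in dimension $7$ or more the complement to an elliptic arrangement is never a Zariski open part of a ball quotient.
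\end{abstract}

\maketitle

\section{Introduction}

Take an abelian variety of dimension $k\geq2$ and a finite collection of elliptic hyperplanes in it, with positive weights. We prove two inequalities between the Chern numbers of such an arrangement. The first is of Miyaoka--Yau type, and we show that it is an equality for every arrangement uniformized by the complex ball. The second is an equality for the simply laced reflection arrangements, and it is strictly stronger than the first as soon as $k\geq7$. It follows that ball quotients, arithmetic or not, can be constructed as Galois covers of abelian varieties branched along elliptic arrangements only for $k\leq6$. The Miyaoka--Yau equality does occur for each $k=2,\dots,6$. The example with $k=6$ comes from the Mitchell group $G_{34}$.

Levin and Varchenko \cite{LV} constructed the elliptic analogs of the logarithmic forms of an arrangement and used them to describe the twisted cohomology of the complement. For arrangements in a projective space, one of the main applications of logarithmic forms is the construction of complex hyperbolic structures on the complement \cite{DM,CHL}. Such structures with positive weights exist in all dimensions. Ball quotients associated with elliptic arrangements were found for $k=2$ by Hirzebruch \cite{Hi}, Holzapfel \cite{Ho} and Deraux \cite{De}. For $k\geq3$, a smooth toroidal compactification of a torsion-free ball quotient is not birational to an abelian variety \cite{DD}. We know of no earlier bound on $k$ when branching is allowed.

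For $k=2$ our first inequality follows from Langer's theorem \cite{La}. Its analog for projective arrangements is due to de Borbon and Panov \cite{BP1,BP2}, and the use of a balanced Hermitian form together with a Welch inequality \cite{We} appears in \cite{BP2}. The second inequality and the bound on the dimension are the main new points. We do not classify all cases of the Miyaoka--Yau equality, and we do not construct lattices for $k=4,5,6$.

The results are stated in Section \ref{sec main}. Section \ref{sec edges} contains the local estimates, Section \ref{sec prop} treats the inequalities and the cases of equality, and Section \ref{sec ball} treats ball quotients.

\section{Chern numbers of an elliptic arrangement}
\label{sec main}

\subsection{A weighted arrangement}
Let $A=V/L$ be a complex abelian variety of dimension $k\geq2$, for example a power of an elliptic curve. An {\em elliptic hyperplane} is a translate of an abelian subvariety of codimension one. An {\em elliptic arrangement} is a finite set $\{H_j\}_{j\in J}$ of distinct elliptic hyperplanes. Each $H_j$ is a fiber $\ell_j(t)=z_j$ of a homomorphism
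\[
\ell_j:A\to E_j=\C/(\Z+\tau_j\Z)
\]
with connected kernel. We also write $\ell_j$ or $d\ell_j$ for the corresponding element of $V^*$. The classes of parallel hyperplanes are called {\em directions}, and $N$ denotes their number.

A {\em weighted arrangement} is an elliptic arrangement whose forms $\ell_j$ span $V^*$, together with real numbers $a_j>0$. The class
\[
D=\sum_{j\in J}a_jH_j
\]
is then ample.

In this paper an {\em edge} is a connected component of the intersection of two nonparallel hyperplanes, so all edges have codimension two. For an edge $X$ put
\[
J_X=\{j\mid X\subset H_j\},\qquad a_X=\sum_{j\in J_X}a_j,\qquad b_X=\max_{j\in J_X}a_j .
\]
Define
\[
c_2=\sum_X e_X\,[X],\qquad
e_X=\begin{cases}a_X^2/4&\text{if }2b_X\leq a_X,\\ b_X(a_X-b_X)&\text{if }2b_X\geq a_X.\end{cases}
\]
The classes $D$ and $c_2$ play the role of the Chern classes of the cotangent bundle of $A$ with cone angle $2\pi(1-a_j)$ along $H_j$.

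\subsection{Inequalities}

\begin{thm}
\label{thm first}
Every weighted arrangement satisfies
\begin{equation}
\label{first}
2c_2\cdot D^{k-2}\ \geq\ \Big(1-\frac1{k+1}\Big)D^k .
\end{equation}
\end{thm}

We call a weighted arrangement {\em proportional} if \eqref{first} is an equality. Lemma \ref{lem equality} describes this condition geometrically.

An arrangement is {\em irreducible} if $V^*$ is not a direct sum of two nonzero subspaces whose union contains all $\ell_j$. Consider the affine hyperplanes in $V$ lying over the $H_j$. The arrangement is {\em simply laced} if, for some Hermitian metric on $V$, this family is invariant under the reflection of order two in each of its members, and any two nonparallel members meet at the angle $\pi/2$ or $\pi/3$. By \cite{LT}, the directions of an irreducible simply laced arrangement are the mirrors of one of the groups
\[
A_k,\quad D_k,\quad E_6,\quad E_7,\quad E_8,\quad G(3,3,k),\quad G_{33},\quad G_{34}.
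\]
For example, the diagonals $t_i=t_j$ in $E^{k+1}/E$ form such an arrangement of type $A_k$.

\begin{thm}
\label{thm second}
Every weighted arrangement satisfies
\begin{equation}
\label{second}
2c_2\cdot D^{k-2}\ \geq\ \Big(1-\frac{3}{4(k-1)}\Big(1-\frac kN\Big)\Big)D^k .
\end{equation}
For an irreducible arrangement, equality holds if and only if the arrangement is simply laced and all weights are equal.
\end{thm}

\begin{thm}
\label{thm six}
A proportional arrangement of dimension $k\geq2$ exists if and only if $k\leq6$. For such an arrangement, $A$ is isogenous to a power of an elliptic curve with complex multiplication, and
\[
N\geq\frac{3k(k+1)}{7-k}.
\]
For $k=3,5,6$ this bound equals $9,45,126$. It is attained exactly by the simply laced arrangements of types $G(3,3,3)$, $G_{33}$, $G_{34}$ with equal weights.
\end{thm}

Theorems \ref{thm first}--\ref{thm six} are proved in Section \ref{sec prop}. There we also show that for $k\geq3$ the complement to a proportional arrangement has a one-parameter family of flat projective structures, given by theta functions.

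\subsection{Ball quotients}
Let $\B\subset\C^k$ be the unit ball. Every lattice in $PU(k,1)$ has a torsion-free normal subgroup $\Gamma'$ of finite index with unipotent cusps. The quotient $\Gamma'\backslash\B$ has a smooth projective toroidal compactification $T$ with boundary divisor $\partial T$, possibly empty, see \cite{AMRT,Mo}. The bundle $\Omega=\Omega^1_T(\log\partial T)$ satisfies
\begin{equation}
\label{Mumford}
2(k+1)\,c_2(\Omega)=k\,c_1(\Omega)^2\quad\text{in }H^4(T;\Q).
\end{equation}
Indeed, the Chern forms of the Bergman metric satisfy this identity, and they represent the Chern classes of $\Omega$ by \cite{Mu}. The argument of \cite{Mu} is local at the cusps and applies to nonarithmetic lattices as well.

Let the weights be rational, $0<a_j\leq1$. We say that the weighted arrangement is {\em uniformized by the ball} if there are such a $T$, a smooth projective variety $Y$, generically finite surjective morphisms
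\[
f:Y\to A,\qquad \varphi:Y\to T,
\]
and a closed subset $\Sigma\subset A$ of codimension at least two with the following property:
\begin{enumerate}
\item[(U)] Outside $f^{-1}(\Sigma)$, the sheaf of rational $1$-forms $\varphi^*\Omega$ is generated by $f^*\Omega^1_A$ and, near each $f^{-1}(H_j)$, by $y_j^{-a_j}dy_j$. Here $y_j$ is a local equation of $H_j$.
\end{enumerate}
For instance, (U) holds if $A$, or its quotient by a finite group, is the Baily--Borel compactification of a ball quotient, and the induced metric on $A$ has cone angle $2\pi(1-a_j)$ along $H_j$ and no other singular divisors.

\begin{thm}
\label{thm ball}
A weighted arrangement uniformized by the ball is proportional. In particular, $k\leq6$.
\end{thm}

No assumption is made here on the singularities of the pair $(A,D)$ or on the divisors contracted by $f$.

\begin{cor}
\label{cor ball}
Let $\Gamma\subset PU(k,1)$, $k\geq2$, be a lattice, possibly with torsion. Assume that a Zariski open subset of $\Gamma\backslash\B$, over which $\Gamma$ acts freely, is isomorphic to the complement to an elliptic arrangement in $A$. Then $k\leq6$, and $A$ is isogenous to a power of an elliptic curve with complex multiplication.
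\end{cor}

Theorem \ref{thm ball} and Corollary \ref{cor ball} are proved in Section \ref{sec ball}.

\section{Edges of an elliptic arrangement}
\label{sec edges}

\subsection{Hermitian form}
The class of $H_j$ is represented by the Hermitian form $h_j=|\ell_j|^2/\im\tau_j$ on $V$, and the class of $D$ by the positive definite form $h=\sum a_jh_j$. From now on orthogonality refers to $h$, which we take linear in the first argument.

Let $P_j$ be the orthogonal projection onto the normal line of $H_j$. Define numbers $w_j>0$ and $t_{ij}\in[0,1]$ by
\[
a_jh_j(u,v)=w_j\,h(P_ju,v),\qquad t_{ij}=\tr P_iP_j .
\]
Thus $t_{ij}$ is the squared cosine of the angle between $H_i$ and $H_j$, and $t_{ij}=1$ exactly when they have the same direction. By construction,
\begin{equation}
\label{frame}
\sum_j w_jP_j=1,\qquad \sum_jw_j=k,\qquad \sum_{i,j}w_iw_jt_{ij}=k .
\end{equation}
All double sums are over ordered pairs. For an edge $X$ put
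\[
\nu_X=k(k-1)\,\frac{X\cdot D^{k-2}}{D^k}>0 .
\]

\begin{lem}
\label{lem count}
For any function $g$ on $[0,1)$ we have
\[
\sum_X\nu_X\sum_{i\neq j\in J_X}a_ia_j\,g(t_{ij})=\sum_{i,j:\ t_{ij}<1}w_iw_j(1-t_{ij})\,g(t_{ij}).
\]
\end{lem}

\begin{proof}
The top self-intersection of a class on $A$ is proportional to the determinant of its Hermitian form. Hence
\[
(D+x\,a_iH_i+y\,a_jH_j)^k=D^k\det(1+x\,w_iP_i+y\,w_jP_j).
\]
The coefficient of $xy$ gives
\[
k(k-1)\,a_ia_j\,H_i\cdot H_j\cdot D^{k-2}=w_iw_j(1-t_{ij})D^k .
\]
Nonparallel hyperplanes are transversal, so $H_i\cdot H_j$ is the sum of the edges contained in both. Multiply by $g(t_{ij})$ and sum over the nonparallel pairs.
\end{proof}

The product of the classes of two parallel hyperplanes is zero. Therefore
\[
D^2-2c_2=\sum_Xq_X[X],\qquad q_X=\sum_{i\neq j\in J_X}a_ia_j-2e_X .
\]
Put $Q=\sum_X\nu_Xq_X$. Inequalities \eqref{first} and \eqref{second} are equivalent, respectively, to
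\begin{equation}
\label{Q}
Q\leq\frac{k(k-1)}{k+1}\qquad\text{and}\qquad Q\leq\frac34\Big(k-\frac{k^2}N\Big).
\end{equation}

\subsection{Lines in the normal plane}
The normal lines of the hyperplanes $H_j$, $j\in J_X$, are distinct lines in the normal plane of $X$. For positive numbers $y_j$, computing the determinant on that plane gives
\begin{equation}
\label{det}
\sum_{i\neq j\in J_X}y_iy_j(1-t_{ij})=2\det\sum_{j\in J_X}y_jP_j\ \leq\ \frac12\Big(\sum_{j\in J_X}y_j\Big)^2 .
\end{equation}
Put $R_X=\sum_{j\in J_X}a_jP_j$. We call $X$ {\em balanced} if $R_X$ is a scalar on the normal plane, or if $X$ lies on exactly two hyperplanes and they are orthogonal. In both cases $R_X$ commutes with all $P_j$, $j\in J_X$.

\begin{lem}
\label{lem local 1}
We have $q_X\leq\sum_{i\neq j\in J_X}a_ia_jt_{ij}$, with equality if and only if $X$ is balanced.
\end{lem}

\begin{proof}
By \eqref{det}, the inequality says that $\det R_X\leq e_X$. The trace of $R_X$ is $a_X$ and its largest eigenvalue is at least $\max(a_X/2,b_X)$. This gives the inequality. The largest eigenvalue equals $a_X/2$ exactly when $R_X$ is a scalar. It equals $b_X$ exactly when a line of weight $b_X$ is orthogonal to all the other lines, and then there are only two lines.
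\end{proof}

The next estimate is responsible for the bound on the dimension.

\begin{lem}
\label{lem local 2}
We have
\[
q_X\ \leq\ \frac34\sum_{i\neq j\in J_X}a_ia_j\,\frac{t_{ij}}{1-t_{ij}} .
\]
Equality holds if and only if $J_X$ consists of two orthogonal hyperplanes, or of three hyperplanes of equal weight with all $t_{ij}=1/4$.
\end{lem}

\begin{proof}
Let $m=|J_X|$. If $m=2$, then $q_X=0$ and the statement is clear. Let $m\geq3$. If $2b_X>a_X$, lower the largest weight to the sum of the other weights. This does not change $q_X$ and does not increase the right hand side, and the new weights are not all equal. So it is enough to treat the case $2b_X\leq a_X$. We normalize $a_X=1$.

Let $s_r$ be the elementary symmetric functions of the weights. Then $q_X=2s_2-1/2$, and we must prove that
\begin{equation}
\label{goal}
I:=\sum_{i\neq j}\frac{a_ia_j}{1-t_{ij}}\ \geq\ \frac23\,(7s_2-1).
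\end{equation}
Define $\lambda>0$ by the equation
\begin{equation}
\label{lambda}
\sum_j\frac{a_j}{\lambda+a_j}=1,
\end{equation}
and put $x_j=a_j/(\lambda+a_j)$, $y_j=x_j^2/a_j$. Then
\[
\sum_{i\neq j}x_ix_j=\sum_jx_j(1-x_j)=\lambda\sum_jy_j .
\]
The Cauchy--Schwarz inequality and \eqref{det} give
\[
\Big(\sum_{i\neq j}x_ix_j\Big)^2\leq I\sum_{i\neq j}y_iy_j(1-t_{ij})\leq\frac I2\Big(\sum_jy_j\Big)^2 .
\]
Hence $I\geq2\lambda^2$. It remains to show that $\lambda^2\geq(7s_2-1)/3$.

Assume that $\lambda\geq2/3$. Jensen's inequality applied to \eqref{lambda} gives $\lambda\geq1-\sum a_j^2=2s_2$, with equality only for equal weights. Since $(\lambda-1/2)(\lambda-2/3)\geq0$, we get
\[
\lambda^2\geq\frac76\lambda-\frac13\geq\frac{7s_2-1}3 .
\]

Assume that $\lambda<2/3$. Clearing the denominators in \eqref{lambda}, we get $\sum_r(1-r)s_r\lambda^{m-r}=0$. Since $s_3>0$, it follows that
\[
\lambda^2=s_2+\frac{2s_3}\lambda+\frac{3s_4}{\lambda^2}+\dots>s_2+3s_3 .
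\]
So it suffices to check that $9s_3-4s_2+1\geq0$ on the simplex $\sum a_j=1$, $a_j\geq0$. If $a_i+a_j$ and the other coordinates are fixed, this function is affine in $a_ia_j$. Therefore, at a minimum point with the fewest nonzero coordinates, all nonzero coordinates are equal. If there are $r$ of them, the value is $(r-2)(r-3)/(2r^2)\geq0$. This proves \eqref{goal}.

Equality requires $\lambda=2/3=2s_2$ and equal weights, so $m=3$. Equality in the Cauchy--Schwarz inequality and in \eqref{det} then gives $t_{ij}=1/4$. Conversely, for three such lines of weight $1$, both sides in the lemma equal $3/2$.
\end{proof}

\section{Proportional elliptic arrangements}
\label{sec prop}

\subsection{The first inequality}
The following lemma contains Theorem \ref{thm first}. Let $\mathsf P$ be the permutation of the factors of $V\otimes V$.

\begin{lem}
\label{lem equality}
Inequality \eqref{first} holds. It is an equality if and only if all edges are balanced and
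\begin{equation}
\label{design}
\sum_jw_j\,P_j\otimes P_j=\frac{1+\mathsf P}{k+1}.
\end{equation}
Condition \eqref{design} is equivalent to $\sum_{i,j}w_iw_jt_{ij}^2=2k/(k+1)$.
\end{lem}

\begin{proof}
The Hermitian operator $\Theta=\sum w_jP_j\otimes P_j$ has trace $k$, and its image lies in $\Sym^2V$. This gives the Welch inequality
\[
\sum_{i,j}w_iw_jt_{ij}^2=\tr\Theta^2\geq\frac{k^2}{\dim\Sym^2V}=\frac{2k}{k+1}.
\]
Equality holds exactly when $\Theta$ is a scalar on $\Sym^2V$, which is \eqref{design}. By Lemmas \ref{lem local 1} and \ref{lem count} and by \eqref{frame},
\[
Q\leq\sum_{i,j}w_iw_jt_{ij}(1-t_{ij})\leq k-\frac{2k}{k+1}=\frac{k(k-1)}{k+1}.
\]
The first step is an equality exactly when all edges are balanced.
\end{proof}

\subsection{The second inequality}

\begin{proof}[Proof of Theorem \ref{thm second}]
For a direction $\alpha$, let $w_\alpha$ be the sum of the $w_j$ over the hyperplanes of that direction. Lemmas \ref{lem local 2} and \ref{lem count} and formulas \eqref{frame} give
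\[
Q\leq\frac34\sum_{t_{ij}<1}w_iw_jt_{ij}=\frac34\Big(k-\sum_\alpha w_\alpha^2\Big)\leq\frac34\Big(k-\frac{k^2}N\Big).
\]
This is \eqref{second}. Equality means that all $w_\alpha$ are equal and every edge is of one of the two kinds in Lemma \ref{lem local 2}.

Let the arrangement be irreducible. Then, for any Hermitian metric, the graph joining nonorthogonal directions is connected.

Assume equality. Any two nonparallel hyperplanes meet, and if they are not orthogonal, they have the same weight. Hence all weights are equal. Now pass to the affine hyperplanes in $V$, and write $r_H$ for the reflection of order two in $H$. If $H,H'$ are nonparallel members, then $r_H(H')$ is either $H'$ or the third member through $H\cap H'$. If $H,H'$ are parallel, choose a member $K$ at the angle $\pi/3$ to them and put $K'=r_K(H')$. Then $r_H(K)$ and $r_H(K')$ are nonparallel members, and $r_H(H')$ is the reflection of the second in the first. So $r_H(H')$ is a member, and the arrangement is simply laced.

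Conversely, let the arrangement be simply laced for a metric $h_0$, with equal weights. The form $h$, and its part coming from a given direction, are obtained by averaging the currents of integration over the corresponding affine hyperplanes over large balls in $V$. So the linear parts of the reflections preserve $h$ and permute its parts. They generate a group which is irreducible on $V$ and transitive on the directions. Hence $h$ is proportional to $h_0$, and all $w_\alpha$ are equal. If $m$ hyperplanes contain an edge, then \eqref{det} gives $\frac34m(m-1)\leq m^2/2$. Thus $m\leq3$, and $m=3$ forces all $t_{ij}=1/4$. If $m=2$, the two hyperplanes are orthogonal, since otherwise a reflection would produce a third one. So equality holds.
\end{proof}

\subsection{Examples}
\label{sec examples}
Each of the following unitary reflection groups $G$ preserves a lattice $L\subset\C^k$ over the Eisenstein integers. It has $N$ mirrors, which form one orbit, and the squared cosine of the angle between two distinct mirrors is $0$ or $t$, see \cite{LT}.
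\[
\begin{array}{c|ccccc}
G&G_4&G(3,3,3)&G_{32}&G_{33}&G_{34}\\ \hline
k&2&3&4&5&6\\
N&4&9&40&45&126\\
t&1/3&1/4&1/3&1/4&1/4
\end{array}
\]
Project all mirrors of the affine group $L\rtimes G$ to $A=\C^k/L$ and give them equal weights.

\begin{lem}
\label{lem examples}
These five arrangements are proportional.
\end{lem}

\begin{proof}
The form $h$ is $G$-invariant and $w_\alpha=k/N$ for every direction. Consider the reflections in $L\rtimes G$ which fix a lift of an edge $X$ pointwise. They generate a group commuting with $R_X$. If this group is irreducible on the normal plane, then $R_X$ is a scalar there. Otherwise the group has exactly two mirrors, and they are orthogonal. So all edges are balanced. By \eqref{frame},
\[
\sum_{i,j}w_iw_jt_{ij}^2=\frac{k^2}N+t\Big(k-\frac{k^2}N\Big).
\]
The five values are $4/3$, $3/2$, $8/5$, $5/3$, $12/7$, that is, $2k/(k+1)$. Lemma \ref{lem equality} applies.
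\end{proof}

\subsection{The dimension}

\begin{proof}[Proof of Theorem \ref{thm six}]
For a proportional arrangement, \eqref{Q} gives
\[
\frac{k-1}{k+1}\leq\frac34\Big(1-\frac kN\Big),\qquad\text{that is,}\qquad \frac kN\leq\frac{7-k}{3(k+1)} .
\]
Hence $k\leq6$ and $N\geq3k(k+1)/(7-k)$. Existence for $k=2,\dots,6$ is Lemma \ref{lem examples}.

By \eqref{design}, for every $M\in\End V$ we have
\[
\sum_jw_j\tr(P_jM)P_j=\frac{M+(\tr M)\cdot1}{k+1}.
\]
Together with \eqref{frame}, this shows that the $P_j$ span $\End V$. So the $h_j$ span the space of Hermitian forms, and $A$ has Picard number $k^2$. An abelian variety of dimension $k\geq2$ with this Picard number is isogenous to a power of an elliptic curve with complex multiplication, see \cite{Be}. The spanning property also shows that the arrangement is irreducible.

If $N=3k(k+1)/(7-k)$, then inequalities \eqref{first} and \eqref{second} coincide. So the last statement follows from Theorem \ref{thm second} and the list of groups preceding it.
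\end{proof}

\subsection{Differential forms of a proportional arrangement}
This subsection is not used in Section \ref{sec ball}. Let $\theta(u,\tau)$ be the first Jacobi theta function. The function $\theta'/\theta$ is the constant term at $w=0$ of the function $\sigma_w$ from which the forms of \cite{LV} are built. The corrected function
\[
\rho(u,\tau)=\frac{\theta'(u,\tau)}{\theta(u,\tau)}+2\pi\sqrt{-1}\,\frac{\im u}{\im\tau}
\]
is doubly periodic and odd, so its mean value is zero. It differs from a meromorphic function by $-\pi\bar u/\im\tau$. Put
\[
\rho_j=\rho(\ell_j(t)-z_j,\tau_j),\qquad \omega=\sum_ja_j\,\rho_j\,d\ell_j\otimes P_j .
\]

\begin{thm}
Let the arrangement be proportional and $k\geq3$. Then for every $\kappa\in\C$ the connection $d-\kappa\omega$ on the tangent bundle defines a flat holomorphic projective structure on the complement to the arrangement.
\end{thm}

\begin{proof}
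The Christoffel tensor $-\kappa\sum a_j\rho_j\,\ell_j(u)P_jv$ is symmetric in $u,v$. By \eqref{design}, it differs from a meromorphic tensor on $V$ by
\[
\kappa\pi\sum_jw_j\,h(P_ju,t)P_jv=\frac{\kappa\pi}{k+1}\big(h(u,t)v+h(v,t)u\big).
\]
Such a term does not change the projective class. So the projective class is holomorphic on the complement, and its Weyl tensor is meromorphic on $A$. The Weyl tensor is obtained by a constant linear projection from the $(2,0)$-part of the curvature, which is $\kappa^2\omega\wedge\omega$. For $k\geq3$ it is enough to show that the Weyl tensor vanishes.

Fix $i$ and restrict the form $\sum_ja_j[P_i,P_j]\,\rho_j\,d\ell_j$ to $H_i$. Only the hyperplanes not parallel to $H_i$ contribute. The residue along an edge $X\subset H_i$ is $[P_i,R_X]=0$. So the coefficients of this form are periodic sums of entire functions and antiholomorphic linear functions. Such functions are constant, and here they are zero since their mean values are zero.

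It follows that $\omega\wedge\omega$ is bounded near a general point of each $H_i$. Thus the Weyl tensor is holomorphic on $A$, hence constant. The coefficients of $\omega\wedge\omega$ are linear combinations of products $\rho_i\rho_j$ with $H_i,H_j$ nonparallel. These products have mean value zero, because $A\to E_i\times E_j$ is surjective. So the constant is zero.
\end{proof}

\section{Arrangements uniformized by the ball}
\label{sec ball}

\subsection{Bundles on a surface}
For a vector bundle $F$ of rank $k$ on a smooth projective surface put
\[
\delta(F)=2\ch_2(F)-\frac{c_1(F)^2}{k+1}=\frac1{k+1}\ch_2\big(\End(F\oplus\OO)\big).
\]
Let $Z$ be a union of smooth curves with negative definite intersection matrix. We say that a bundle is {\em flat along} $Z$ if its restriction to every component of $Z$ is semistable of degree zero. The proof of the next lemma follows Wahl's treatment of local Chern classes \cite{Wa}.

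\begin{lem}
\label{lem Wahl}
Let $F$ and $F'$ be bundles identified outside $Z$, and let $F'$ be flat along $Z$. Then $\delta(F)\leq\delta(F')$.
\end{lem}

\begin{proof}
Let $\pi$ be the analytic contraction of $Z$. Choose an effective divisor $\Delta$ with support $Z$ which has negative degree on every component of $Z$. The sheaf $\OO_\Delta$ has a filtration by line bundles on the components.

Let $M$ be a semistable bundle of degree zero on a curve of genus $g$, and let $\mathcal L$ be a line bundle of degree $e$. Then $H^0(M\otimes\mathcal L)=0$ for $e<0$, $H^1(M\otimes\mathcal L)=0$ for $e>2g-2$, and $h^0(M\otimes\mathcal L)\leq(|e|+1)\rk M$. Hence there are constants $m_0$ and $C$ such that every bundle $M$ flat along $Z$ satisfies
\[
\pi_*M(m\Delta)=\pi_*M(m_0\Delta)\quad\text{for }m\geq m_0,\qquad R^1\pi_*M(-m_0\Delta)=0,
\]
and the length of $\pi_*M(m_0\Delta)/\pi_*M(-m_0\Delta)$ is at most $C\rk M$.

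Put $G=\End(F\oplus\OO)$ and $G'=\End(F'\oplus\OO)$, of rank $r$. The bundle $M=\Sym^nG'$ is flat along $Z$, and $\Sym^nG\subset M(m\Delta)$ for large $m$. Therefore
\begin{align*}
\chi(\Sym^nG)&\leq\chi(\pi_*\Sym^nG)\leq\chi(\pi_*M(m_0\Delta))\\
&\leq\chi(M(-m_0\Delta))+C\rk M=\chi(\Sym^nG')+O(n^{r-1}).
\end{align*}
Since $c_1(G)=c_1(G')=0$, the Riemann--Roch formula gives
\[
\chi(\Sym^nG)=\ch_2(G)\,\frac{n^{r+1}}{(r+1)!}+O(n^r),
\]
and similarly for $G'$. Hence $\ch_2(G)\leq\ch_2(G')$.
\end{proof}

We shall also use the following rule. If two bundles are identified outside $Z$, the difference of their classes is represented by sheaves supported on $Z$. So the difference of their Chern characters can be computed from compatible filtrations defined only in an analytic neighborhood of $Z$. Replacing a graded piece $M$ by $M(G)$, with $G$ a divisor supported on $Z$, increases $2\ch_2$ by
\begin{equation}
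\label{twist}
2c_1(M)\cdot G+(\rk M)\,G^2 .
\end{equation}
Replacing a graded piece by a subsheaf of finite colength does not increase $\ch_2$.

\subsection{Reduction to a surface}
\label{sec surface}
Assume that the arrangement is uniformized by the ball. Put $F=\varphi^*\Omega$ and regard it as a subsheaf of $V^*\otimes\C(Y)$. Property (U) is preserved if $Y$ is replaced by a generically finite cover. So we may assume that $\Sigma$ contains all edges and that $f$ factors through the blow-up $A_X$ of $A$ along each edge $X$. Let $C_X\subset A_X$ be the exceptional divisor. Pull-backs of divisors will be denoted by the same letters.

\begin{lem}
\label{lem pole}
Near the preimage of a general point of $C_X$ we have $F\subset V^*\otimes\OO(C_X)$.
\end{lem}

\begin{proof}
Over a general point of $C_X$, the map $Y\to A_X$ is finite and has the local form $(x_1,\dots,x_k)\mapsto(x_1^e,x_2,\dots,x_k)$. Near the preimage, the sections of $F$ have at most logarithmic poles along $x_1=0$ and no other poles. So they belong to the pull-back of $\Omega^1_{A_X}(\log C_X)$. If $\ell=\ell'=0$ are affine equations of $X$, this sheaf is generated by $V^*$, $d\ell/\ell$ and $d(\ell'/\ell)$. These forms lie in $V^*\otimes\OO(C_X)$.
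\end{proof}

Let $S\subset A$ be the intersection of $k-2$ general divisors in a very ample multiple of $D$. For $k=2$ we take $S=A$. The surface $S$ meets $\Sigma$ in a finite set, it is transversal to the hyperplanes, and it meets every edge transversally at general points.

Let $\tilde S$ be the blow-up of $S$ at all points $p$ lying on the edges. We write $X(p)$ for the edge through $p$, $C_p$ for the exceptional curve, and $\tilde H_j$ for the strict transform of $S\cap H_j$. The curves $\tilde H_j$ are pairwise disjoint.

Take a component of $f^{-1}(S)$ dominating $S$. Passing to a generically finite cover and resolving singularities, we get a smooth projective surface $S'$ which maps to $Y$ and to $\tilde S$. We choose it so that the pull-backs of $a_j\tilde H_j$ and $\frac12a_jC_p$ are integral divisors, and all curves contracted in $S$ are smooth. Let $d$ be the degree of $S'\to\tilde S$. On $S'$ we have
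\[
C_p^2=-d,\qquad \tilde H_j^2=-d\cdot\#\{p\mid p\in H_j\}.
\]
We keep the notation $F$ for the pull-back to $S'$. By \eqref{Mumford},
\begin{equation}
\label{zero}
\delta(F)=0 .
\end{equation}

\subsection{The model bundle}
Let $F_1\subset V^*\otimes\C(S')$ be the bundle generated by $V^*$ and the sheaves $d\ell_j\otimes\OO(a_j\tilde H_j)$. By (U), it coincides with $F$ outside the preimage of $S\cap\Sigma$. We have
\begin{equation}
\label{F1}
c_1(F_1)=\sum_ja_j\tilde H_j,\qquad 2\ch_2(F_1)=\sum_ja_j^2\tilde H_j^2=-d\sum_p\sum_{j\in J_{X(p)}}a_j^2 .
\end{equation}

Fix a point $p$ and put $X=X(p)$, $a=a_X$, $b=b_X$. Let $W\subset V^*$ be the conormal plane of $X$. On a neighborhood of $C_p$ in $\tilde S$ we define a filtration
\[
W_1\subset W_2=W\otimes\OO\subset W_3=V^*\otimes\OO
\]
by subbundles, and numbers $\lambda_1\geq\lambda_2\geq\lambda_3=0$. Since $b\leq1$, exactly one of the following cases occurs.

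\begin{enumerate}
\item[(i)] $2b>a$. Then $W_1$ is spanned by the form $d\ell_j$ of weight $b$, and $(\lambda_1,\lambda_2)=(b,a-b)$.
\item[(ii)] $2b\leq a\leq2$. Then $W_1=0$ and $\lambda_1=\lambda_2=a/2$.
\item[(iii)] $a>2$. Then $W_1$ is the line subbundle containing $\ell\,d\ell'-\ell'\,d\ell$, where $\ell=\ell'=0$ are affine equations of $X$, and $(\lambda_1,\lambda_2)=(a-1,1)$.
\end{enumerate}

In case (iii) the bundle $W_1$ has degree $-1$ on $C_p$, and it is spanned by $d\ell_j$ along each $\tilde H_j$, $j\in J_X$. So in all cases, along $\tilde H_j$, the bundle $W_i$ either contains $d\ell_j$ everywhere or contains it nowhere. Since $a_j\leq1$, the saturation $\bar W_i$ of $W_i$ in $F_1$ is a subbundle. It is obtained from $W_i$ by allowing the pole $a_j\tilde H_j$ in the direction $d\ell_j$ whenever $W_i$ contains that direction. It follows that $\bar W_i/\bar W_{i-1}$ has slope $\lambda_ie$ on any curve mapped to $C_p$ with degree $e$.

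Define the bundle $F_0$ to be $\sum_i\bar W_i(\lambda_iC_p)$ near the preimage of each $C_p$, and to be $F_1$ elsewhere. Its graded pieces are $(\bar W_i/\bar W_{i-1})(\lambda_iC_p)$. Put $\epsilon_p=(a-2)^2/2$ in case (iii), and $\epsilon_p=0$ otherwise.

\begin{lem}
\label{lem model}
The bundle $F_0$ is flat along all curves contracted in $S$, and
\[
\frac1d\,\delta(F_0)=\Big(D^2-2c_2-\frac{D^2}{k+1}\Big)\cdot S+\sum_p\epsilon_p .
\]
\end{lem}

\begin{proof}
On the curves contracted in $\tilde S$, and on the curves dominating $C_p$ in cases (i) and (iii), the bundle $F_0$ is an iterated extension of line bundles of degree zero.

In case (ii) we must check that $\bar W_2$ is semistable on a curve mapped to $C_p$ with degree $e>0$. We may assume that the covering is Galois. The maximal destabilizing line is Galois invariant, so it is the saturation of the pull-back of a subbundle $\OO(-n)\subset W\otimes\OO_{C_p}$. Its degree is at most $be$ if $n=0$, and at most $(a-1)e$ if $n\geq1$. Neither number exceeds the slope $ae/2$. This proves flatness.

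The class $c_1(F_0)=\sum a_j\tilde H_j+\sum a_{X(p)}C_p$ is the pull-back of $D$. By \eqref{twist}, the point $p$ contributes $d(\lambda_1^2+\lambda_2^2)$ to $2\ch_2(F_0)-2\ch_2(F_1)$. In each of the three cases,
\[
\lambda_1^2+\lambda_2^2=a^2-2e_X+\epsilon_p .
\]
Together with \eqref{F1}, this gives $2\ch_2(F_0)=d\sum_p(q_{X(p)}+\epsilon_p)$. Finally, $\sum_pq_{X(p)}=(D^2-2c_2)\cdot S$.
\end{proof}

Let $F'$ be the bundle equal to $F$ near the preimages of the points of type (iii), and to $F_0$ elsewhere.

\begin{lem}
\label{lem defect}
We have $\delta(F')\leq\delta(F_0)-d\sum_p\epsilon_p$.
\end{lem}

\begin{proof}
Let $p$ be of type (iii). Refine the filtration to a full flag by constant subspaces of $V^*$. The graded pieces $L_1,\dots,L_k$ of $F_0$ have degree zero on all curves over $p$. The graded pieces of the induced filtration of $F$ are torsion-free of rank one. So they are subsheaves of finite colength in $L_i(G_i)$, where the divisors $G_i$ are supported over $p$. By \eqref{twist}, the contribution of $p$ to $\delta(F')-\delta(F_0)$ is at most
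\begin{equation}
\label{variance}
\sum_{i=1}^kG_i^2-\frac1{k+1}\Big(\sum_{i=1}^kG_i\Big)^2 .
\end{equation}

The form $|G|^2=-G^2$ is positive definite on the divisors supported over $p$. Expression \eqref{variance} is minus the sum of the squared distances from the $k+1$ vectors $0,G_1,\dots,G_k$ to their mean. Keeping only the vectors $0$ and $G_1$, we see that it is at most $-|G_1|^2/2$.

We have $L_1=\bar W_1((a-1)C_p)$. By Lemma \ref{lem pole}, the divisor $G_1+(a-2)C_p$ has nonpositive coefficients at the curves dominating $C_p$. These curves have negative intersection with the pull-back of $C_p$, and the other curves over $p$ have zero intersection with it. Hence $G_1\cdot C_p\geq(a-2)d$. Since $|C_p|^2=d$, the Cauchy--Schwarz inequality gives $|G_1|^2\geq(a-2)^2d=2d\epsilon_p$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm ball} and Corollary \ref{cor ball}}

\begin{proof}[Proof of Theorem \ref{thm ball}]
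The bundles $F$ and $F'$ differ only along curves contracted in $S$ near which $F'=F_0$. By \eqref{zero} and Lemmas \ref{lem Wahl}, \ref{lem model} and \ref{lem defect},
\[
0=\delta(F)\leq\delta(F')\leq d\,\Big(D^2-2c_2-\frac{D^2}{k+1}\Big)\cdot S .
\]
The class of $S$ is a positive multiple of $D^{k-2}$. By Theorem \ref{thm first}, the right hand side is nonpositive. Hence it is zero and the arrangement is proportional. Theorem \ref{thm six} gives $k\leq6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor ball}]
Choose a normal subgroup $\Gamma'\subset\Gamma$ and its compactification $T$ as in Section \ref{sec main}. A rational map from a smooth variety to an abelian variety is a morphism. So we get a generically finite morphism $f:T\to A$. It is Galois on function fields, and it is finite and \'etale over the complement to the arrangement.

The divisors of $T$ dominating a given $H_j$ are Galois conjugate. Hence they have the same ramification index $m_j$, and either all or none of them lie in $\partial T$. Put $a_j=1$ in the first case and $a_j=1-1/m_j$ in the second, and discard the hyperplanes of weight zero. At a general point of such a divisor, $f$ has the local form $(x_1^{m_j},x_2,\dots,x_k)$. Therefore (U) holds with $Y=T$ and $\varphi$ the identity.

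The big class $K_T+\partial T$ differs from $f^*D$ by divisors contracted by $f$. So $D$ is big, and the remaining forms $\ell_j$ span $V^*$. Thus we have a weighted arrangement uniformized by the ball. The corollary follows from Theorems \ref{thm ball} and \ref{thm six}.
\end{proof}

\end{document}
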